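\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\PHI}{\varphi}
\newcommand{\rev}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[Free summands of semicircular systems]{Free summands of semicircular
systems, with application to multiplicative systems and the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which families of noncommutative random variables, with one state
or two, are free summands of a semicircular system. The description is exact up
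to a dilation by $10$, whatever the number of variables. It rests on a
construction of self-adjoint operators with prescribed cumulants, which extends
a one-variable theorem of Bercovici and Voiculescu. We also prove a free
counterpart of the Jakubowski--Kwapie\'n theorem, and a central limit theorem
that takes the form of an exact decomposition.
\end{abstract}

\maketitle

\section{Introduction}

By Cram\'er's theorem, every independent summand of a Gaussian vector is Gaussian.
Bercovici and Voiculescu \cite{BV} discovered that the free version fails: a small
analytic perturbation of the $R$-transform of the semicircle law is still the
$R$-transform of a probability measure. Lehner \cite{Lehner} and Chistyakov and
G\"otze \cite{CG} showed that the Darmois--Skitovich theorem fails as well.

The proof in Ref.~\cite{BV} uses conformal mapping and is tied to one variable.
In several variables, the Fock space models of Voiculescu \cite{Voi} and Nica
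\cite{Nica} realize any given cumulants, but their operators are not self-adjoint.
The self-adjoint models of Glockner, Sch\"urmann and Speicher \cite{GSS} produce
only infinitely divisible laws. Guionnet and Shlyakhtenko \cite{GS} describe the
laws near a semicircular system by perturbing the potential rather than the
cumulants. To our knowledge, the summands of a semicircular system have not been
described.

The problem is related to a question about weak dependence. Jakubowski and
Kwapie\'n \cite{JK} proved that a bounded multiplicative system has the law of a
conditional expectation of an independent sequence. In their work on the two-state
central limit theorem, Bo\.zejko and Bryc \cite[Section 4]{BB} pointed out that
this theorem had no noncommutative counterpart. They also asked for a central limit
theorem in which an inequality, as in Koml\'os \cite{Komlos}, replaces the
factorization assumed by Kargin \cite{Kargin}.

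Our main result, Theorem \ref{T:summand}, describes the summands. We attach to a
centered family $X$ a number $L(X)$, computed from operator norms of matrices of
cumulants. If $L(X)\le 1/5$, then $X$ is a free summand of a standard semicircular
system, and every such summand has $L(X)\le 2$. This holds for finite or infinite
families, for one state or two, and without traciality. In particular, every finite
centered family of bounded variables, once scaled down, is such a summand. The key
step is Theorem \ref{T:real}, which makes the Fock space model self-adjoint by
solving a nonlinear operator equation.

A summand is in particular a conditional expectation, so this gives a strong form
of the Jakubowski--Kwapie\'n theorem for sequences with summable cumulants.
For multiplicative systems we prove such a theorem by a different method
(Theorem \ref{T:JK}). As an application to the central limit theorem, we show that
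a normalized sum of $n$ weakly dependent tuples is \emph{exactly} a Gaussian family
plus a free remainder of variance $O(n^{-1/3})$, and that this exponent is optimal
(Theorem \ref{T:CLT}). Theorem \ref{T:Komlos} is a central limit theorem under an
inequality. We do not determine the best numerical constants in these results.

\subsection{A norm on two-state cumulants}
Let $\calA$ be a unital $*$-algebra with states $\PHI,\psi$, and let $X=(X_i)$ be a
family of self-adjoint elements. For a word $I=i_1\dots i_p$ we write $|I|=p$,
$\rev I=i_p\dots i_1$ and $X_I=X_{i_1}\cdots X_{i_p}$. The cumulants $R,r$ of $X$
are the functions on nonempty words defined by
\begin{equation}\label{mc}
\PHI(X_I)=\sum_{\pi}\ \prod_{B\text{ outer}}R(I|_B)\prod_{B\text{ inner}}r(I|_B),
\qquad
\psi(X_I)=\sum_{\pi}\prod_{B}r(I|_B).
\end{equation}
Here $\pi$ runs over the noncrossing partitions of $\{1,\dots,|I|\}$, and $B$ over
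the blocks of $\pi$; see Ref.~\cite{BLS}. The case of one state is $\PHI=\psi$,
and then $R=r$.

Both functions are \emph{Hermitian}: $R(\rev I)=\overline{R(I)}$, and likewise for
$r$. They vanish on single letters when $X$ is \emph{centered} in both states.
A centered family is \emph{Gaussian} if $R$ and $r$ vanish on all words of length
at least $3$. It is a \emph{standard semicircular system} if in addition
$R(ij)=r(ij)=\delta_{ij}$. The Gaussian laws are the limits in the two-state
central limit theorems of Refs.~\cite{BLS,BB}.

\begin{definition}
For $p,q\ge1$ let $R_{p,q}$ be the matrix with entries $R(\rev IJ)$, where $|I|=p$
and $|J|=q$, and define $r_{p,q}$ in the same way. Put
\[
c_k=\max_{p+q=k}\max\bigl(\|R_{p,q}\|,\|r_{p,q}\|\bigr),
\qquad L(X)=\sup_{k\ge2}c_k^{1/k},
\]
where $\|\cdot\|$ is the operator norm. For an infinite family we take the supremum
over finite subfamilies.
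\end{definition}

Norms of this kind appear in Buchholz's version of the Haagerup inequality
\cite{Buchholz}. Note that $R_{p,q}^*=R_{q,p}$, and that $R_{1,1}$, $r_{1,1}$ are
the two covariance matrices of a centered family.

\subsection{Properties of the cumulants}
We have $L(tX)=|t|L(X)$. A finite family of bounded operators has exponentially
bounded cumulants, so $L(X)<\infty$. By the Schur test, $L(X)\le L$ whenever
\begin{equation}\label{summable}
\sum_{|I|=k,\ i_t=i}\max\bigl(|R(I)|,|r(I)|\bigr)\le L^k
\qquad\text{for all $k\ge2$, $t\le k$ and $i$.}
\end{equation}
This is a condition of weak dependence. It holds for every uniformly bounded free
sequence.

Two families will be called \emph{free} if all their mixed cumulants $R$ and $r$
vanish. This means that they are $\psi$-free and $c$-free. The cumulants of a sum
of free families are the sums of their cumulants.

\begin{lemma}[Ref.~\cite{BLS}]\label{L:prod}
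Any two families, each given with two states, have free copies in a common algebra
with two states.
\end{lemma}

\section{A realization problem for two-state cumulants}

The cumulants in the next theorem are arbitrary apart from their size, and the
bound on their size does not involve $d$.

\begin{theorem}\label{T:real}
Let $R,r$ be Hermitian functions on words in the letters $1,\dots,d$ that vanish
on single letters. Suppose that $R_{1,1}\ge1$, $r_{1,1}\ge1$ and
\begin{equation}\label{small}
\sum_{k\ge3}k^2\,2^{k/2}c_k\le1 .
\end{equation}
Then there are bounded self-adjoint operators $T_1,\dots,T_d$ and two vector
states for which the cumulants of $T$ are $R$ and $r$.
If $R_{1,1}=r_{1,1}=1$, then $\|T_i\|\le4$.
\end{theorem}

\begin{remark}\label{R:const}
Since $\sum_{k\ge3}k^23^{-k}=13/18$, condition \eqref{small} holds if
$c_k\le 18^{-k/2}$ for all $k\ge3$. By scaling, any Hermitian and exponentially
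bounded $R,r$ that vanish on single letters become cumulants of a pair of states
once a large multiple of the identity is added to $R_{1,1}$ and $r_{1,1}$.
If $r$ is invariant under cyclic shifts of words, then \eqref{mc} shows that
$\psi$ is tracial.
\end{remark}

\begin{remark}
The proof solves an operator equation $g\Lambda g^*=1-P$. Suppose that $d=1$ and
$R=r$, and let $\mathcal R$ be the $R$-transform. If we drop $P$ and replace $g$ by
a nonreal number $z$, the equation says that $1/z+\mathcal R(z)$ is real. This is
the curve that underlies the argument in Ref.~\cite{BV}.
\end{remark}

\subsection{Proof of Theorem \ref{T:real}}
Let $\calF$ be the full Fock space over $\sC^d$, with vacuum vector $\Omega$, and
let $P$ be the projection onto $\sC\Omega$. Let $\ell:\sC^d\otimes\calF\to\calF$ be
the natural isometry onto $\Omega^\perp$. For a nonempty word $W$ put
\[
K(W)=R(W)P+r(W)(1-P),
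\]
so that $K(W)^*=K(\rev W)$. The block matrix with entries $K(\rev IJ)$, $|I|=p$,
$|J|=q$, is
\[
M_{p,q}=R_{p,q}\otimes P+r_{p,q}\otimes(1-P).
\]
Hence $\|M_{p,q}\|\le c_{p+q}$, $M_{p,q}^*=M_{q,p}$ and $M_{1,1}\ge1$.

\emph{Step 1: deformed creation operators.}
Let $u$ be an operator on $\sC^d\otimes\calF$ with $\|u\|\le\sqrt2$. Put $g=\ell u$
and $g_i\xi=g(e_i\otimes\xi)$. Then $Pg_i=0$. Write $g_I=g_{i_1}\cdots g_{i_p}$ and
$g_\emptyset=1$, and define
\[
g^{(p)}:(\sC^d)^{\otimes p}\otimes\calF\to\calF,\qquad
g^{(p)}(e_I\otimes\xi)=g_I\xi .
\]
Since $g^{(p)}=g(1\otimes g^{(p-1)})$, we have $\|g^{(p)}\|\le2^{p/2}$. Consider
the self-adjoint operator
\begin{equation}\label{Lambda}
\Lambda(u)=\sum_{p,q\ge1}(1\otimes g^{(p-1)})\,M_{p,q}\,(1\otimes g^{(q-1)})^*
\end{equation}
on $\sC^d\otimes\calF$. Its entries are
\begin{equation}\label{entries}
\Lambda(u)_{ij}=\sum_{I,J}g_I\,K(\rev I\,ij\,J)\,g_J^* .
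\end{equation}
Here and below, such sums include the empty words and are grouped by the lengths
of $I$ and $J$.

In \eqref{Lambda} there are $k-1$ terms with $p+q=k$, and each contains $k-2$
factors $g$ or $g^*$. So for $\|u\|,\|u'\|\le\sqrt2$, condition \eqref{small} gives
\begin{align*}
\|\Lambda(u)-M_{1,1}\|&\le\sum_{k\ge3}(k-1)2^{(k-2)/2}c_k\le\tfrac16,\\
\|\Lambda(u)-\Lambda(u')\|&\le\sum_{k\ge3}(k-1)(k-2)2^{(k-3)/2}c_k\,\|u-u'\|
\le2^{-3/2}\|u-u'\|.
\end{align*}
In particular $\Lambda(u)\ge1/2$. The formula
$A^{-1/2}=\frac1\pi\int_0^\infty t^{-1/2}(A+t)^{-1}dt$ shows that
\[
\|A^{-1/2}-B^{-1/2}\|\le\sqrt2\,\|A-B\|\qquad\text{for }A,B\ge1/2 .
\]
Thus $u\mapsto\Lambda(u)^{-1/2}$ maps the ball $\|u\|\le\sqrt2$ into itself and is
a contraction with constant $1/2$. From now on $u$ is its fixed point, and
$\Lambda=\Lambda(u)=u^{-2}$.

\emph{Step 2: annihilation operators.}
Put $h=\Lambda g^*=u^{-1}\ell^*$, and write $h\xi=\sum_ie_i\otimes h_i\xi$.
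Then $hg=1$ and $h\Omega=0$, that is,
\begin{equation}\label{rel}
h_ig_j=\delta_{ij},\qquad h_i\Omega=0 .
\end{equation}
On the other hand, \eqref{entries} gives
\begin{equation}\label{hi}
h_i=\sum_j\Lambda_{ij}g_j^*=\sum_{I}\sum_{J\ne\emptyset}g_I\,K(\rev I\,i\,J)\,g_J^*.
\end{equation}

\emph{Step 3: the operators.}
Define
\begin{equation}\label{Ti}
T_i=\sum_{(I,J)\ne(\emptyset,\emptyset)}g_I\,K(\rev I\,i\,J)\,g_J^* .
\end{equation}
The part of this sum with $|I|=p$ and $|J|=q$ has the form $g^{(p)}N(g^{(q)})^*$.
Here $N$ is a submatrix of $M_{p+1,q}$ if $q\ge1$, and of $M_{p,1}$ if $q=0$.
So the series converges in norm, and
\[
\|T_i\|\le\sum_{k\ge2}k\,2^{(k-1)/2}c_k\le2\sqrt2\,c_2+1 .
\]
Taking adjoints exchanges the terms $(I,J)$ and $(J,I)$ of \eqref{Ti}.
Therefore $T_i$ is self-adjoint.

\emph{Step 4: the moments.}
By \eqref{hi}, $T_i=h_i+\sum_{I\ne\emptyset}g_IK(\rev I\,i)$. From \eqref{rel} and
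$Pg_j=0$ we get, for every letter $j$ and every word $W$,
\begin{align*}
T_i\Omega&=\sum_{I\ne\emptyset}R(\rev I\,i)\,g_I\Omega,\\
T_i\,g_{jW}\Omega&=\delta_{ij}\,g_W\Omega+\sum_{I\ne\emptyset}r(\rev I\,i)\,g_{IjW}\Omega .
\end{align*}
Moreover, $\langle\Omega,g_W\Omega\rangle=0$ unless $W$ is empty. These are the
rules of the usual Fock space model \cite{Voi,Nica}, and we recall the computation.

To evaluate $\langle\Omega,T_{i_1}\cdots T_{i_m}\Omega\rangle$, read the product from
right to left, and regard the word that indexes the current vector as a stack.
A factor $T_i$ either removes the letter $i$ from the top of the stack, or opens a
block with word $\rev I\,i$ by placing $I$ on the stack. Only the histories that end
with an empty stack contribute. They correspond bijectively to the noncrossing
partitions of $\{1,\dots,m\}$ without singletons. A block is outer exactly when it
is opened on an empty stack. In that case its weight is $R$, and otherwise it is
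$r$. We obtain the first formula in \eqref{mc}.

The pair $(r,r)$ also satisfies the assumptions, and the same construction for it
gives the second formula in \eqref{mc}. The direct sum of the two models, with its
two vacuum vectors, proves the theorem. \qed

\section{The free summands of a semicircular system}

We say that $X$ is a \emph{free summand} of a standard semicircular system if a copy
of $X$ can be placed in a two-state algebra together with a family $T$, free from
it, so that $X+T=(X_i+T_i)$ is a standard semicircular system.

\begin{theorem}\label{T:summand}
Let $X$ be a finite or infinite centered family in a two-state algebra.
\begin{enumerate}
\item If $L(X)\le1/5$, then $X$ is a free summand of a standard semicircular system.
\item If $X$ is a free summand of a standard semicircular system, then
$c_k\le2^{k-2}$ for all $k\ge2$. In particular, $L(X)\le2$.
\end{enumerate}
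\end{theorem}

\subsection{Proof of sufficiency}
Let $\delta$ be the function with $\delta(ij)=\delta_{ij}$ that vanishes on words of
all other lengths. We need a family $T$ with cumulants $\delta-R$ and $\delta-r$.
Both of its covariance matrices are at least $24/25$. The family $5T/\sqrt{24}$
should therefore have covariances at least $1$, and $c_k\le24^{-k/2}$ for $k\ge3$.
For finite families it exists by Theorem \ref{T:real} and Remark \ref{R:const}.

For infinite families, define $\PHI$ and $\psi$ on polynomials in $T$ by \eqref{mc}.
They are positive, because each polynomial involves finitely many variables.
The $T_i$ act as bounded operators, because the bound in Step 3 does not depend on
$d$. In both cases Lemma \ref{L:prod} completes the proof. \qed

\subsection{Proof of necessity}
We use the free and $c$-free Appell polynomials of Anshelevich \cite{Ansh}, and
derive the two facts about them that we need. It is enough to consider finite
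families.

Let $Y$ be any centered family, with cumulants $R,r$. Given a word $I$, choose a set
$S$ of positions and a noncrossing partition of the remaining positions, so that no
point of $S$ lies between two points of one block. Give a block the weight $R$ if it
is outer and lies to the right of all points of $S$, and the weight $r$ otherwise.
Let $w(Y_I)$ be the sum, over all these choices, of the product of the weights times
the formal vector $e_{I|_S}$. Then $w(Y_I)$ equals $e_I$ plus a combination of
shorter words. So $w$ extends to a linear bijection from formal polynomials onto the
span of the $e_I$. The Appell polynomials of $Y$ are $w^{-1}(e_I)$.

Let $\Gamma(e_I,e_J)$ be the part of the sum \eqref{mc} for $\PHI(Y_{\rev IJ})$ that
comes from partitions in which every block meets both $\rev I$ and $J$. We put
$\Gamma(e_\emptyset,e_\emptyset)=1$ and extend $\Gamma$ sesquilinearly. In an
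arbitrary noncrossing partition of $\rev IJ$, separate the blocks that meet both
halves from those that lie in one half. This gives
\begin{equation}\label{gram}
\PHI(A^*B)=\Gamma(wA,wB)\qquad\text{for all polynomials $A,B$ in $Y$.}
\end{equation}

Let $\Gamma_{p,q}$ be the matrix of $\Gamma$ on words of lengths $p$ and $q$, and let
$\Gamma'_{p,q}$ be the same matrix for the pair $(\psi,\psi)$. Blocks that meet both
halves are nested in one another. The outermost one consists of a final segment of
$I$ and a final segment of $J$. Hence for $p,q\ge1$,
\begin{equation}\label{recur}
\Gamma_{p,q}=R_{p,q}+\sum_{1\le a<p}\ \sum_{1\le b<q}\Gamma'_{p-a,\,q-b}\otimes R_{a,b}.
\end{equation}

Now suppose that $Z=X+T$ is a standard semicircular system and that $T$ is free
from $X$. Let $A_I$ and $B_I$ be the Appell polynomials of $X$ and $Z$, evaluated at
$X$ and $Z$. Formula \eqref{gram} for $Z$ shows that the $B_I$ are orthonormal.

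Next apply \eqref{gram} to the joint family $(X,T)$, with formal letters $e_i$ for
$X_i$ and $f_i$ for $T_i$. By multilinearity of cumulants, its map $w$ sends $A_I$
to $e_I$, and sends $B_J$ to $(e+f)_J=(e_{j_1}+f_{j_1})\cdots(e_{j_q}+f_{j_q})$.
In $\Gamma(e_I,(e+f)_J)$ every block contains a letter $e$. A block that also
contains a letter $f$ has weight zero, by freeness. Thus
\[
\PHI(A_I^*B_J)=\Gamma(e_I,e_J)=\PHI(A_I^*A_J).
\]
It follows that in $L^2(\PHI)$ the vector $A_J$ is the orthogonal projection of
$B_J$ onto the closure of the polynomials in $X$. So the matrices $\Gamma_{p,q}$ of
$X$ have norm at most $1$. The same argument for $(\psi,\psi)$ gives
$\|\Gamma'_{p,q}\|\le1$.

By \eqref{recur} and induction,
\[
\|R_{p,q}\|\le1+\sum_{a<p}\sum_{b<q}2^{a+b-2}
=1+(2^{p-1}-1)(2^{q-1}-1)\le2^{p+q-2}.
\]
Replacing $\PHI$ by $\psi$ gives the same bound for $r_{p,q}$. \qed

\subsection{The case of one tracial state}
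Below, $(M,\tau)$ denotes a von Neumann algebra with a faithful normal tracial
state. An \emph{extension} is a larger such algebra whose trace extends $\tau$, and
$E_M$ is the trace-preserving conditional expectation onto $M$.

\begin{corollary}\label{C:cond}
Let $X_1,X_2,\ldots\in M$ be centered and self-adjoint, with $0<L=L(X)<\infty$.
Then some extension of $M$ contains a standard semicircular system $(S_i)$ such that
\[
X_i=5L\,E_M(S_i),
\]
and the family $(S_i-E_M(S_i))$ is free from $M$. In particular, this applies to
every nonzero sequence that satisfies \eqref{summable}.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:summand} to $X/(5L)$ with $\PHI=\psi=\tau$. The cumulants of
$T$ are invariant under cyclic shifts, so its law is tracial. In the free product
$M*W^*(T)$ put $S_i=X_i/(5L)+T_i$, and note that $E_M(T_i)=\tau(T_i)=0$.
\end{proof}

\section{Multiplicative systems}

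A classical sequence is called multiplicative if all products of distinct terms
have mean zero. These products are indexed by the nontrivial elements of a direct
sum of groups of order two. For the free notion we use their free product.

\begin{definition}
A sequence of self-adjoint elements of $(M,\tau)$ is \emph{freely multiplicative} if
$\tau(X_{i_1}\cdots X_{i_k})=0$ whenever $k\ge1$ and $i_1\ne i_2\ne\dots\ne i_k$.
\end{definition}

By a \emph{free Bernoulli sequence} we mean a sequence of free self-adjoint
unitaries of trace zero.

\begin{theorem}\label{T:JK}
If $(X_i)$ is freely multiplicative and $\|X_i\|\le1$, then some extension of $M$
contains a free Bernoulli sequence $(V_i)$ with $X_i=4E_M(V_i)$ for all $i$.
\end{theorem}

\begin{remark}
We do not know whether $4$ can be replaced by $1$, which is the classical constant.
The hypothesis cannot be replaced by the singleton condition of Ref.~\cite{BB}.
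Indeed, commuting independent signs satisfy that condition and their sums have norm
$n$, whereas $\|V_1+\dots+V_n\|\le2\sqrt n$.

Theorem \ref{T:JK} is not contained in Corollary \ref{C:cond}. Let $X_i=p\otimes V_i$,
where $p$ is a projection of trace $1/2$. This sequence is freely multiplicative,
but $r(iijj)=1/4$ for $i\ne j$, so that $L(X)=\infty$.
\end{remark}

A \emph{Markov map} is a normal, unital, completely positive map that preserves the
traces. Haagerup and Musat \cite{HM} showed that a Markov map need not be an
embedding followed by a conditional expectation. The next proposition says that a
fixed amount of noise removes this obstruction. Its proof uses an operator-valued
semicircular element, in the spirit of the use of circular systems by Pisier and
Shlyakhtenko \cite{PS}.

\begin{proposition}\label{P:Markov}
Let $\Phi:N\to M$ be a Markov map. There is a trace-preserving unital embedding
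$\pi$ of $N$ into an extension of $M$ such that
\[
E_M(\pi(a))=\tfrac14\Phi(a)+\tfrac34\tau(a)1,\qquad a\in N .
\]
\end{proposition}

\begin{proof}
Let $\Phi^*:M\to N$ be the adjoint Markov map. On $A=N\bar\otimes M$ define a
Markov map by
\[
\eta(a\otimes m)=\Phi^*(m)\otimes\Phi(a).
\]
It satisfies $\tau(\eta(b)b')=\tau(b\,\eta(b'))$. By Shlyakhtenko \cite{Shl}, such a
map is the covariance of an $A$-valued semicircular element in an extension of $A$.
That is, there is a self-adjoint $x$ with $\|x\|\le2$ for which $E_A(xb_1x\cdots b_kx)$
is the sum, over the noncrossing pairings of the letters $x$, of the corresponding
nested applications of $\eta$.

Identify $N$ with $N\otimes1$ and $M$ with $1\otimes M$. Put $y=(1-x^2/4)^{1/2}$.
Then $U=x/2+iy$ is unitary, and we set $\pi(a)=U^*aU$. It is enough to consider $a$
with $\tau(a)=0$. Terms that are odd in $x$ have expectation zero, so
\[
E_A(\pi(a))=\tfrac14E_A(xax)+E_A(yay)=\tfrac14\,1\otimes\Phi(a)+E_A(yay).
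\]
Since $\eta(1)=1$, a pairing contributes $\eta^h(a)$ to $E_A(x^{2p}ax^{2q})$, where
$h$ is the number of pairs that enclose $a$. This number is even, and
$\eta^{2j}(a)=(\Phi^*\Phi)^j(a)\otimes1$. Approximating $y$ in norm by even
polynomials in $x$, we see that $E_A(yay)$ is an element of $N\otimes1$ with trace
zero. It is therefore annihilated by $E_M$.
\end{proof}

\subsection{Proof of Theorem \ref{T:JK}}
Let $G$ be the free product of groups of order two, with generators $u_i$. Let $N$
be its group von Neumann algebra, with the canonical trace $\tau_G$. Since
$\|X_i\|\le1$, the function $1\mapsto1$, $u_i\mapsto X_i$ is positive definite on
the $i$-th factor. By the theorem of Bo\.zejko \cite{Boz} and Boca \cite{Boca} on
free products of such functions, the formula
\begin{equation}\label{Phi}
\Phi(u_{i_1}\cdots u_{i_k})=X_{i_1}\cdots X_{i_k},\qquad i_1\ne i_2\ne\dots\ne i_k,
\end{equation}
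defines a unital completely positive map from $C^*(G)$ to $M$.

Free multiplicativity says that $\tau\circ\Phi=\tau_G$. Hence for each $m\in M$ the
positive functional $a\mapsto\tau(m^*\Phi(a)m)$ is dominated by $\|m\|^2\tau_G$, and
so it is normal in the regular representation. As $M$ is dense in $L^2(M)$, the map
$\Phi$ induces a Markov map $N\to M$. Take $\pi$ from Proposition \ref{P:Markov}
and put $V_i=\pi(u_i)$. \qed

\section{Central limit theorem for dependent summands}

The free central limit theorem is usually quantified by a distance between laws;
see Maejima and Sakuma \cite{MS} for the Berry--Esseen bound. Theorem \ref{T:real}
gives a statement of another kind, in which the sum and its Gaussian approximation
differ by a small free summand. In classical probability, Cram\'er's theorem rules
out the analogue of part (1) below for non-Gaussian sums.

Let $X_j=(X_{j,1},\dots,X_{j,d})$, $j=1,\dots,n$, be centered tuples in a two-state
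algebra. Fix $j_1,\dots,j_k$. The two cumulants of $(X_{j_1,i_1},\dots,X_{j_k,i_k})$
are functions of the word $i_1\dots i_k$. Let $c(j_1,\dots,j_k)$ be the norm $c_k$ of
this pair of functions.

\begin{theorem}\label{T:CLT}
Suppose that for some $L>0$,
\begin{equation}\label{weak}
\sum_{j_1,\dots,j_k\le n}c(j_1,\dots,j_k)\le nL^k\qquad\text{for all }k\ge3 .
\end{equation}
Let $C,C'$ be the two covariance matrices of $S=n^{-1/2}(X_1+\dots+X_n)$, and put
$v=25L^2n^{-1/3}$.
\begin{enumerate}
\item There is a tuple $T$, free from $S$, such that $S+T$ is Gaussian with
covariances $C+v$ and $C'+v$.
\item If $C,C'\ge v$, then $S$ has the same law in both states as $G+T$, where $G$
is Gaussian with covariances $C-v$ and $C'-v$, and $T$ is free from $G$.
\end{enumerate}
In both cases the law of $T$ is realized by operators of norm at most $20Ln^{-1/6}$.
\end{theorem}

\begin{proof}
By multilinearity and \eqref{weak}, the tuple $S/\sqrt v$ has
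\[
c_k\le n^{1-k/2}L^kv^{-k/2}=n^{1-k/3}5^{-k}\le5^{-k},\qquad k\ge3 .
\]
Theorem \ref{T:real} gives a tuple with identity covariances whose higher cumulants
are those of $S/\sqrt v$. It gives another whose higher cumulants are their negatives.
Multiplied by $\sqrt v$, these serve as $T$ in (2) and in (1) respectively, and
their norms are at most $4\sqrt v$. A Gaussian tuple with any two positive
semidefinite covariances exists, by Theorem \ref{T:real}, scaling, and a passage to
the limit. Now apply Lemma \ref{L:prod} and add the cumulants.
\end{proof}

\begin{remark}
Condition \eqref{weak} holds for free tuples with $L(X_j)\le L$, identically
distributed or not. The exponent $1/3$ cannot be improved, even for $d=1$ and one
state. Indeed, a centered variable with variance $v$ and free cumulants
$\kappa_3,\kappa_4$ satisfies $\kappa_3^2\le v^3+v\kappa_4$, by positivity of the
Hankel determinant. Suppose that the $X_j$ are free copies of one variable, with
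third cumulant $a\ne0$ and fourth cumulant $b$. Then a remainder $T$ of variance $v$,
in (1) or in (2), must satisfy $a^2/n\le v^3+|b|v/n$. This forces $v$ to be at least
a constant times $n^{-1/3}$.
\end{remark}

For multiplicative systems with one tracial state, a single inequality can replace
Kargin's factorization. The proof is a free version of McLeish's argument
\cite{McLeish}, with Chebyshev polynomials in place of the exponential function.

\begin{theorem}\label{T:Komlos}
Let $(X_j)$ be freely multiplicative, with $\|X_j\|\le1$. Suppose that
\[
\frac1n\sum_{j\le n}\tau(X_j^2)\to s>0,\qquad
\limsup_{n\to\infty}\frac1{n^2}\sum_{j,k\le n}\tau(X_j^2X_k^2)\le s^2 .
\]
Then $S_n=n^{-1/2}\sum_{j\le n}X_j$ converges in moments to the semicircle law of
variance $s$.
\end{theorem}

\begin{proof}
The map \eqref{Phi} is a contraction on $N$, so $\|S_n\|\le2$. The assumptions say
that $D_n=n^{-1}\sum_{j\le n}X_j^2$ converges to $s$ in $L^2$.

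Let $Q_m$ be $n^{-m/2}$ times the sum of all products $X_{i_1}\cdots X_{i_m}$ with
indices at most $n$ and $i_1\ne\dots\ne i_m$. Let $Q_m^j$ be the part of this sum
with $i_1\ne j$, and put $Q_0=Q_0^j=1$. For $m\ge1$,
\[
Q_m^j=Q_m-n^{-1/2}X_jQ_{m-1}^j,\qquad
Q_{m+1}=S_nQ_m-\frac1n\sum_{j\le n}X_j^2Q_{m-1}^j .
\]
By induction on $m$, the norms of $Q_m$ and $Q_m^j$ are bounded uniformly in $n$ and
$j$. Consequently $Q_{m+1}=S_nQ_m-D_nQ_{m-1}+O(n^{-1/2})$ in norm.

Define $p_0=1$, $p_1=x$ and $p_{m+1}=xp_m-sp_{m-1}$. A second induction gives
$\|Q_m-p_m(S_n)\|_2\to0$. Since $\tau(Q_m)=0$ for $m\ge1$, we get
$\tau(p_m(S_n))\to0$ for all $m\ge1$. The $p_m$ are the orthogonal polynomials of the
semicircle law of variance $s$, so the moments converge to the moments of that law.
\end{proof}

\end{document}
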